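\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Non-formal $G_2$-manifolds with the\\[3mm]
smallest possible second Betti number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
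Let $M$ be a compact simply connected manifold with holonomy $G_2$.
Verbitsky showed that the de Rham algebra of $M$ has a model whose
differential is concentrated in degree 3. Crowley and Nordstr\"om proved
that $M$ is formal when $b_2(M)\leq 3$, and Mart\'in-Merch\'an found a
non-formal example with $b_2=11$. We construct a non-formal example with
$b_2=4$, so the bound of Crowley and Nordstr\"om is sharp. Our example has
a finite-dimensional model with differential of rank one. Its rational
cohomology algebra is isomorphic to that of a formal manifold with
holonomy $G_2$. For holonomy $Spin(7)$, we lower the second Betti number
of a non-formal example from 22 to 10.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Parallel forms and rational homotopy}

Two differential graded (DG-) algebras are {\bf weakly equivalent} if a
chain of quasi-isomorphisms joins them. A {\bf model} of a manifold $M$ is
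a graded commutative DG-algebra weakly equivalent to its de Rham algebra
$\Lambda^*(M)$. The manifold is {\bf formal} if it has a model with zero
differential. For compact simply connected $M$, this is equivalent to
formality over $\Q$, and means that the rational homotopy type can be read
off from the cohomology algebra \cite{Su}.

Special holonomy often forces formality. Deligne, Griffiths, Morgan and
Sullivan proved it for compact K\"ahler manifolds \cite{DGMS}. Amann and
Kapovitch proved it for positive quaternionic-K\"ahler manifolds, and
recorded the conjecture that it holds for all compact simply connected
manifolds with special holonomy \cite{AK}. The exceptional groups $G_2$
and $Spin(7)$ were the outstanding cases.

\subsection{Earlier work on $G_2$-manifolds}

Verbitsky extended the K\"ahler identities to manifolds with a parallel
form, and used them to build a model $(H^*_c(M),d)$, the pseudocohomology
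\cite{V}. His main result for a compact $G_2$-manifold is that
$H^i_c(M)=H^i(M)$ for $i\neq 3,4$. The only possible non-zero differential
is therefore
\begin{equation}\label{eq:V}
d:\ H^3_c(M)\longrightarrow H^4_c(M).
\end{equation}
Chan, Karigiannis and Tsang revisited this calculation, and found that the
two exceptional spaces are infinite-dimensional \cite{CKT}. Fiorenza,
Kawai, L\^e and Schwachh\"ofer obtained finite-dimensional models of the
same shape for all closed simply connected 7-manifolds \cite{FKLS}. The
question is when one can get rid of \eqref{eq:V} by changing the model.

This is always possible when $b_2$ is small. Cavalcanti proved it for
$b_2\leq 2$ \cite{C}, and his bound was later improved as follows.

\begin{theorem}\label{thm:CN}
(Crowley--Nordstr\"om \cite[Theorem 1.14]{CN}.)
A compact simply connected manifold with holonomy $G_2$ and $b_2\leq 3$ is
formal.
\end{theorem}

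Amann and Taimanov checked formality for one of Joyce's examples
\cite{AT}. Mart\'in-Merch\'an then disproved the conjecture by
constructing a non-formal manifold with holonomy $G_2$ and
$(b_2,b_3)=(11,16)$ \cite{M1}. This left the least second Betti number of
a non-formal example somewhere between 4 and 11.

\subsection{The sharp bound}

Our main result determines this number.

\begin{theorem}\label{thm:main}
For each $k\in\{4,5,6\}$ there is a compact simply connected manifold with
holonomy $G_2$ and $(b_2,b_3)=(k,17-k)$ which has a non-trivial triple
Massey product. In particular, the least second Betti number of a
non-formal compact simply connected manifold with holonomy $G_2$ is
exactly $4$.
\end{theorem}

\begin{proof} See Subsection \ref{sub:proofs}. \end{proof}

For $b_2\leq3$, formality follows from properties of the cohomology
algebra alone. Already for $b_2=4$, the cohomology algebra does not decide
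the question, even among manifolds with holonomy $G_2$. The next theorem
also reduces \eqref{eq:V}, for our example, to the smallest possible size.

\begin{theorem}\label{thm:pair}
There are compact simply connected manifolds $M$, $M'$ with holonomy $G_2$
and $(b_2,b_3)=(4,13)$ with the following properties.
\begin{description}
\item[(i)] The algebras $H^*(M,\Q)$ and $H^*(M',\Q)$ are isomorphic.
\item[(ii)] $M'$ is formal and $M$ is not.
\item[(iii)] $M$ has a finite-dimensional model whose differential
vanishes outside degree 3 and has rank one.
\end{description}
\end{theorem}

\begin{proof} See Subsection \ref{sub:proofs}. \end{proof}

\subsection{Holonomy $Spin(7)$}

Non-formal compact manifolds with holonomy $Spin(7)$ were found recently
by Bazaikin \cite{B}, and in a note of Milivojevi\'c described in
\cite{B}. Both constructions use the same orbifold, a quotient of the
product of Mart\'in-Merch\'an's orbifold with a circle. Bazaikin's
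manifold has $b_2=22$. A different orbifold, with simpler singularities,
gives a smaller example.

\begin{theorem}\label{thm:spin}
There is a compact simply connected manifold with holonomy $Spin(7)$ and
$b_2=10$ which has a non-trivial Massey product of three classes of
degree 2.
\end{theorem}

\begin{proof} See Section \ref{sec:spin}. \end{proof}

We do not obtain the sharp bound in this case. Cavalcanti's results
\cite{C} give formality for $b_2\leq2$, so the least value for $Spin(7)$
lies between 3 and 10.

\subsection{Flat orbifolds and linking numbers}

All our manifolds are resolutions of flat orbifolds. We use two devices of
Joyce \cite{J1}. The first is to divide $T^7$ by a dihedral group. The
second is that some components of the singular set have two resolutions,
only one of which contributes to $H^2$. The idea of obtaining a Massey
product from the linking of singular components is due to
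Mart\'in-Merch\'an \cite{M1,M2}.

The linking uses four components, so it already accounts for four classes
in $H^2$. To reach $b_2=4$, the orbifold itself must have $b_2=0$, and
every other component must have a resolution which adds no class. The
orbifold of \cite{M1} has $b_2=1$. We meet both requirements with a
rotation of order 8, acting on a lattice built from the eighth roots of
unity.

\section{Small models of the de Rham algebra}

Cohomology has real coefficients unless stated otherwise. Manifolds in
this section are closed, connected and oriented.

\subsection{Massey products}

\begin{lemma}\label{lem:massey}
Let $\alpha_1,\alpha_2,\alpha_3$ be closed 2-forms on an $n$-manifold $M$,
with $\alpha_1\wedge\alpha_2=0$ and $\alpha_2\wedge\alpha_3=d\gamma$.
Suppose that $\chi$ is a closed $(n-5)$-form such that
$\chi\wedge\alpha_1$ and $\chi\wedge\alpha_3$ are exact, and
\[ \int_M\alpha_1\wedge\gamma\wedge\chi\neq0. \]
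Then the Massey product $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ does
not contain zero, and $M$ is not formal.
\end{lemma}

\begin{proof}
Up to sign, the Massey product is the coset of $[\alpha_1\wedge\gamma]$
modulo $[\alpha_1]H^3(M)+[\alpha_3]H^3(M)$. The class $[\chi]$ annihilates
this subspace, but does not annihilate $[\alpha_1\wedge\gamma]$.
\end{proof}

\subsection{The linking form of a 7-manifold}

On the exact 4-forms of a 7-manifold $M$, define the {\bf linking form}
\[ \ell(d\gamma,\kappa):=\int_M\gamma\wedge\kappa. \]
By Stokes' theorem, it is well defined and symmetric. The following
proposition is a version of the small quotient algebra of \cite{FKLS}. We
give the proof because we need to know the rank of the differential.

\begin{proposition}\label{prop:model}
Let $M$ be a 7-manifold with $H^1(M)=0$. Let $V$ be a space of closed
2-forms projecting isomorphically to $H^2(M)$, and $K$ the space of exact
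forms in the linear span of $V\wedge V$. Then $M$ has a finite-dimensional
model whose differential vanishes outside degree 3 and has the same rank
as $\ell|_K$.
\end{proposition}

\begin{proof}
Choose spaces $Z^3$, $Z^4$ of closed forms projecting isomorphically to
$H^3(M)$, $H^4(M)$, with $V\wedge V\subset Z^4\oplus K$. Choose
$G\subset\Lambda^3(M)$ such that $d:G\to K$ is bijective. After adding
elements of $Z^3$ to a basis of $G$, we may assume $\int G\wedge Z^4=0$.

No non-zero element of $Z^3\oplus G$ is exact. Each one therefore pairs
non-trivially with some closed 4-form. It follows that the closed 4-forms
have a complement $Y$ in $\Lambda^4(M)$ with
$\int(Z^3\oplus G)\wedge Y=0$. Consider the DG-subalgebra
\[ S=\R\oplus V\oplus(Z^3\oplus G)\oplus(Z^4\oplus K\oplus Y)
   \oplus\Lambda^{\geq5}(M). \]
Since $dY$ consists of all exact 5-forms, the inclusion
$S\subset\Lambda^*(M)$ is a quasi-isomorphism.

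The kernel $I$ of the pairing $\int s\wedge s'$ on $S$ is a differential
ideal. Let $K_0$ be the kernel of $\ell|_K$, and $G_0\subset G$ its
preimage. Our choices give $I^3=G_0$ and $I^4=K_0\oplus Y$. Hence the
components of $S/I$ in degrees $0,\dots,7$ are
\[ \R,\quad 0,\quad V,\quad Z^3\oplus G/G_0,\quad Z^4\oplus K/K_0,\quad
   V^*,\quad 0,\quad \R. \]
The only differential is the isomorphism $G/G_0\to K/K_0$. By Poincar\'e
duality, $S\to S/I$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prop:four}
Let $\tau_1,\dots,\tau_4$ be closed 2-forms with pairwise disjoint
supports on a 7-manifold $M$ with $H^1(M)=0$. Suppose that
$\kappa=\tau_1^2-\tau_2^2$ and $\kappa'=\tau_3^2-\tau_4^2$ are exact, and
put $\lambda=\ell(\kappa,\kappa')$.
\begin{description}
\item[(i)] If $\lambda\neq0$, then $M$ has a non-trivial triple Massey
product.
\item[(ii)] Suppose that the $[\tau_i]$ form a basis of $H^2(M)$, and that
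$[\tau_1^2]$, $[\tau_3^2]$ are linearly independent. If $\lambda=0$, then
$M$ is formal. If $\lambda\ne0$, then $M$ has a finite-dimensional model
whose differential vanishes outside degree 3 and has rank one.
\end{description}
\end{proposition}

\begin{proof}
For (i), apply Lemma \ref{lem:massey} with $\alpha_1=\tau_3+\tau_4$,
$\alpha_2=\tau_1+\tau_2$, $\alpha_3=\tau_1-\tau_2$ and
$\chi=\tau_3-\tau_4$.

For (ii), let $V$ be the span of the $\tau_i$. Then $K$ has the basis
$\kappa,\kappa'$. Let $\xi$ be a 1-form supported in a ball which misses
the supports of all the $\tau_i$. Replacing $\tau_1$ by $\tau_1+d\xi$ adds
$(d\xi)^2$ to $\kappa$. This does not change $\ell(\kappa,\kappa')$, and
it adds $\int\xi\wedge(d\xi)^3$ to $\ell(\kappa,\kappa)$.

The last integral can take any real value. Indeed, for $\xi=f\sigma$ with
$\sigma$ a contact form on the ball, it equals
$\int f^4\sigma\wedge(d\sigma)^3$, and $\sigma$ can be chosen to induce
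either orientation. Treat $\tau_3$ in the same way, using a second ball.
We can thus arrange that all four entries of the matrix of $\ell|_K$ equal
$\lambda$. Now apply Proposition \ref{prop:model}.
\end{proof}

\section{Resolutions of flat orbifolds}

\subsection{Joyce's construction}

Let $T$ be a flat torus of dimension $n=7$ or $8$, with a parallel $G_2$-
or $Spin(7)$-structure. Let $\Gamma$ be a finite group of automorphisms of
this structure, and $X=T/\Gamma$.

\begin{definition}
The action is {\bf elementary} if every non-trivial point stabilizer is
generated either by one involution with fixed set of codimension 4, or
(for $n=8$) by two commuting involutions of this kind with transverse
fixed sets. The components of the fixed sets of these involutions are the
{\bf fixed tori}. They are calibrated, and we orient them by the
calibration. The image $L\subset X$ of a fixed torus is called a
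{\bf component}, and $\tilde L\subset T$ denotes the union of the fixed
tori over $L$.
\end{definition}

\begin{definition}
A {\bf marking} assigns to each fixed torus a parallel unit 1-form (for
$n=7$) or a parallel unit self-dual 2-form (for $n=8$), in such a way that
$\Gamma$ preserves this collection up to signs. A component is
{\bf untwisted} if the stabilizer of a fixed torus over it preserves the
assigned form, and {\bf twisted} otherwise.
\end{definition}

A marking determines, up to sign, a complex structure on the normal space
of each fixed torus. Replace each normal slice $\C^2/\pm1$ by its minimal
resolution, the Eguchi--Hanson space $T^*S^2$. Where two fixed tori cross,
use the product of two such spaces. This gives a smooth manifold $M$ and a
map $\pi:M\to X$. We use the following case of Joyce's theorems.

\begin{theorem}\label{thm:joyce}
(Joyce \cite[Chapters 11 and 13]{J2}. For $n=7$, see also \cite{J1} and
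\cite[Theorem 1.1 and \S6.5]{JK}.)
For a marked elementary action, $M$ admits a torsion-free $G_2$- or
$Spin(7)$-structure, and $\pi_1(M)=\pi_1(X)$. For $n=7$, the holonomy is
$G_2$ if $\pi_1(M)$ is finite, and
\[ b_k(M)=b_k(X)+\sum_L\dim H^{k-2}(L,\mathcal O_L), \]
where $\mathcal O_L$ is the rank one local system given by the signs of
the marking.
\end{theorem}

Recall that $H^*(X)$ is the algebra of $\Gamma$-invariant parallel forms
on $T$. To compute $\pi_1(X)$, let $\tilde\Gamma$ be the group of all
lifts of elements of $\Gamma$ to $\R^n$. By Armstrong's theorem \cite{A},
$X$ is simply connected if $\tilde\Gamma$ is generated by elements which
have fixed points.

\subsection{Differential forms on the resolution}

The next lemma transfers all our calculations to the torus. Similar
descriptions appear in \cite{M1}.

\begin{lemma}\label{lem:forms}
For each untwisted component $L$, there are a closed 2-form $\tau_L$ on
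$M$ and a $\Gamma$-invariant Thom form $\delta_L$ of $\tilde L\subset T$,
supported in small neighbourhoods of $\pi^{-1}(L)$ and $\tilde L$, with
the following properties.
\begin{description}
\item[(i)] The classes $[\tau_L]$ are rational, and
$H^2(M)=H^2(X)\oplus\bigoplus_L\R[\tau_L]$, where $L$ runs over the
untwisted components.
\item[(ii)] There is a DG-algebra homomorphism
$\pi^\sharp:\Lambda^*(T)^\Gamma\to\Lambda^*(M)$ such that
\[ \int_M\pi^\sharp\alpha=\frac1{|\Gamma|}\int_T\alpha,\qquad
   \tau_L^2=C\,\pi^\sharp\delta_L. \]
The constant $C\neq0$ does not depend on $L$.
\end{description}
\end{lemma}

\begin{proof}
On $T^*S^2$, choose a compactly supported closed $U(2)$-invariant 2-form
$\tau$, Poincar\'e dual to the zero section and pulled back from $S^2$
near the zero section. Then $\tau^2$ vanishes near the zero section, and
$\int\tau^2=-2$. Along an untwisted component the normal monodromy lies in
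$U(2)$, so $\tau$ defines a closed form $\tau_L$ on $M$, dual to the
divisor $\pi^{-1}(L)$. Its square lifts to $C\delta_L$ on $T$, where
$\delta_L$ is a Thom form and $C=\pm4$. The sign does not depend on $L$,
because $G_2$ and $Spin(7)$ act transitively on calibrated planes.

The fibres of $\pi$ are points, 2-spheres and products of two 2-spheres.
Thus $R^1\pi_*\R=0$, and $R^2\pi_*\R$ is a sum of rank one local systems
on the components, trivial exactly on the untwisted ones. The Leray
spectral sequence gives an exact sequence
\[ 0\to H^2(X)\to H^2(M)\to H^0(X,R^2\pi_*\R). \]
The classes $[\tau_L]$ map to a basis of the last term, which proves (i).

Let $\nu$ be the normal coordinate near a fixed torus. Consider the map
$\nu\mapsto h(|\nu|)\nu$, where $h=0$ near $0$ and $h=1$ on $[r,\infty)$.
Take $r$ so small that $\tau^2$ vanishes for $|\nu|\leq r$. These maps
commute where fixed tori cross. Their composition is an equivariant map
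$p:T\to T$ of degree one with $p^*\delta_L=\delta_L$. For an invariant
form $\alpha$, the form $p^*\alpha$ is, near each fixed torus, a pullback
from that torus. It therefore extends smoothly to $M$. Define
$\pi^\sharp\alpha$ to be this extension.
\end{proof}

\section{A $G_2$-orbifold with six singular components}

\subsection{The group action}

Let $\zeta=e^{\pi i/4}$. Embed $\Z[\zeta]$ as a lattice in $\C^2$ by the
ring homomorphism $\zeta\mapsto(\zeta,\zeta^3)$. Put
\[ A=\C^2/\Z[\zeta],\qquad E=\C/(1+i)\Z[i],\qquad
   T=(\R/8\Z)\times A\times E. \]
We write points of $T$ as $(t,a,z)$, with $a=(z_1,z_2)$ and $z=z_3$. Give
$T$ the $G_2$-form $dt\wedge\omega+\Re\Omega$, where $\omega$ is the
standard K\"ahler form of $\C^3$ and $\Omega=dz_1\wedge dz_2\wedge dz_3$.
This form is preserved by
\begin{align*}
\alpha(t,a,z)&=(t+1,\ \zeta a,\ -z),\\
\beta(t,a,z)&=(-t,\ \bar a,\ \bar z),\\
\eta(t,a,z)&=(t,\ -a,\ z+1).
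\end{align*}
Here $\zeta a$ is multiplication in $\Z[\zeta]\otimes\R=\C^2$. The maps
$\alpha,\beta$ generate a dihedral group of order 16, and $\eta$ is an
involution commuting with both. Together they generate a group $\Gamma$ of
order 32.

For $u\in\R$, define
\[ g^u=\operatorname{diag}\left(e^{\pi iu/4},\,e^{3\pi iu/4},\,
   e^{-\pi iu}\right)\in SU(3),\qquad \Pi_u=g^u(\R^3). \]
The linear parts of $\alpha$ and $\eta$ on $\C^3$ are $g$ and $g^4$. The
oriented plane $\Pi_u$ is calibrated by $\Re\Omega$, and depends only on
$u$ modulo 4. We call the value of $t$ on a subset of $\{t\}\times A\times
E$ its {\bf level}.

\begin{proposition}\label{prop:sing}
The action of $\Gamma$ is elementary, and $X=T/\Gamma$ has six components.
Each $L_j$ is the image of a fixed torus $P_j$ at level $t_j$, parallel to
$\Pi_{u_j}$, as in the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
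torus & $P_1,P_2$ & $P_3,P_4$ & $P_5$ & $P_6$\\
\hline
fixed by & $\beta$ & $\eta\beta$ & $\alpha\beta$ & $\eta\alpha\beta$\\
\hline
$t_j$ & $0$ & $0$ & $1/2$ & $1/2$\\
\hline
$u_j$ & $0$ & $2$ & $1/2$ & $5/2$\\
\hline
\end{tabular}
\end{center}
Tori at the same level have the same volume. We have
$L_j=P_j/\langle\eta\rangle$, and $\tilde L_j$ is the union of the eight
tori $\alpha^kP_j$.
\end{proposition}

\begin{proof}
Every non-trivial element of $\langle\alpha,\eta\rangle$ translates $t$ or
$z$, and so has no fixed points. The other elements of $\Gamma$ are
involutions. Their fixed sets are disjoint, since the product of two of
them lies in $\langle\alpha,\eta\rangle$. These fixed sets lie at levels
in $\frac12\Z$, which powers of $\alpha$ move to $0$ or $1/2$. The
stabilizers of these two levels are $\langle\beta,\eta\rangle$ and
$\langle\alpha\beta,\eta\rangle$. So it suffices to examine the four
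involutions in the table.

Use the basis $1,\zeta^2,\zeta,\zeta^{-1}$ of $\Z[\zeta]$. The map
$a\mapsto\bar a$ fixes the first vector, negates the second, and swaps the
last two. Its fixed set in $A$ consists of two parallel 2-tori. The map
$a\mapsto\zeta\bar a$ swaps $1$ with $\zeta$, and $\zeta^2$ with
$\zeta^{-1}$. Its fixed set is a single 2-torus. Multiplication by
$\zeta^2$ is an isometry of $A$ which conjugates each of these two maps to
its negative. All the resulting 2-tori are preserved by $a\mapsto-a$.

On $E$, the four involutions act as $\bar z$, $\bar z+1$, $-\bar z$ and
$-\bar z+1$. Their fixed sets are given by $\Im z\in\Z$,
$\Im z\in\frac12+\Z$, $\Re z\in\Z$ and $\Re z\in\frac12+\Z$. Each is a
single circle of length 2, preserved by $z\mapsto z+1$.

Taking products gives the six tori, each preserved by $\eta$. Finally, the
fixed plane of $v\mapsto g^m\bar v$ is $\Pi_{m/2}$, which gives the values
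of $u_j$.
\end{proof}

\begin{claim}\label{cl:coh}
We have $b_1(X)=b_2(X)=0$ and $b_3(X)=5$. In $H_3(T,\R)$,
\[ [\tilde L_1]=[\tilde L_2]=[\tilde L_3]=[\tilde L_4],\qquad
   [\tilde L_5]=[\tilde L_6], \]
and these two classes are linearly independent.
\end{claim}

\begin{proof}
The eigenvalues of $g$ on complex-valued 1-forms on $\C^3$ are $\zeta^m$
with $m=1,7,3,5,4,4$. There is no $g$-invariant 1-form. The $g$-invariant
2-forms are spanned by $\omega_j=i\,dz_j\wedge d\bar z_j$. The
$g$-invariant 3-forms are spanned by $\Omega$,
$\Omega'=dz_1\wedge dz_2\wedge d\bar z_3$ and their conjugates. Since
$\beta$ negates $dt$ and each $\omega_j$, we get $b_1(X)=b_2(X)=0$, and
$H^3(X)$ has the basis
\[ dt\wedge\omega_1,\quad dt\wedge\omega_2,\quad dt\wedge\omega_3,\quad
   \Re\Omega,\quad\Re\Omega'. \]
The classes $[\tilde L_j]$ are $\Gamma$-invariant, so they are determined
by the periods of these forms. The periods over $P_j$ are
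$(0,0,0,1,\cos2\pi u_j)\cdot\Vol(P_j)$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:pi}
The orbifold $X$ is simply connected.
\end{claim}

\begin{proof}
Let $\tilde\Gamma_0\subset\tilde\Gamma$ be the subgroup generated by
elements with fixed points. It contains the five maps
\begin{gather*}
(-t,\bar a,\bar z),\qquad(1-t,\zeta\bar a,-\bar z),\qquad
(-t,-\bar a,\bar z+i),\\
(1-t,-\zeta\bar a,-\bar z+1),\qquad(-t,\bar a+\zeta^2,\bar z).
\end{gather*}
The first three show that $\tilde\Gamma_0$ maps onto $\Gamma$. Taking
products, we find in $\tilde\Gamma_0$ the maps
\[ \tilde\alpha=(t+1,\zeta a,-z),\quad(t,-a,z+i),\quad(t,-a,z+1),\quad
   (t,a+\zeta^2,z). \]
The map $\tilde\alpha^8$ translates $t$ by 8. Products of the two middle
maps translate $z$ by $1+i$ and by $2$. Conjugates of the last map by
powers of $\tilde\alpha$ translate $a$ by all the powers of $\zeta$. Hence
$\tilde\Gamma_0$ contains the whole lattice of $T$, and
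$\tilde\Gamma_0=\tilde\Gamma$.
\end{proof}

\subsection{Linking numbers of the components}

Let $\delta_j$ be an invariant Thom form of $\tilde L_j$, supported in a
small neighbourhood of it.

\begin{proposition}\label{prop:link}
Let $i,j\in\{1,2,3,4\}$. There is an invariant 3-form $\gamma$ on $T$ with
$d\gamma=\delta_i-\delta_j$. The integral of $\gamma$ over
$\tilde L_5-\tilde L_6$ vanishes if and only if $u_i=u_j$.
\end{proposition}

\begin{proof}
By Claim \ref{cl:coh}, the form $\delta_i-\delta_j$ is exact and the cycle
$\tilde L_5-\tilde L_6$ is a boundary. So the integral is the same for all
primitives, invariant or not, and we may use any one of them. We may also
change the Thom forms, since this changes a primitive only near
$\tilde L_i\cup\tilde L_j$.

Let $B$ be the 8-periodic function with $B(t)=\frac12-\frac t8$ for
$0<t<8$. Let $\rho$ be a bump function on $\R/8\Z$ of integral one,
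supported close to $0$. Let $B_\rho$ be the smooth periodic function which
equals $B$ away from a small neighbourhood of $0$ and satisfies
$B_\rho'=\rho-\frac18$.

Let $P$ be a fixed torus at level $t_P$, and $\varepsilon_P$ a Thom form
of $P$ in $A\times E$. Write $\varepsilon_P=\varepsilon_P^0+d\mu_P$ with
$\varepsilon_P^0$ parallel. The form
\[ \gamma_P=B_\rho(t-t_P)\,\varepsilon_P^0-\rho(t-t_P)\,dt\wedge\mu_P \]
satisfies
\[ d\gamma_P=\rho(t-t_P)\,dt\wedge\varepsilon_P
   -\tfrac18\,dt\wedge\varepsilon_P^0. \]
Up to a sign independent of $P$, the first term is a Thom form of $P$ in
$T$. Sum $\gamma_P$ over the tori of $\tilde L_i-\tilde L_j$, with their
signs. The parallel terms cancel because this cycle is a boundary, and we
obtain a primitive of the required kind.

Let $P$ and $Q$ be fixed tori at integral and half-integral levels,
parallel to $\Pi_u$ and $\Pi_{u'}$. Then
$\int_Q\gamma_P=B(t_Q-t_P)\int_Q\varepsilon_P^0$. The last integral is an
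intersection number in $A\times E$. Up to a universal sign, it equals
\[ \frac{\Vol(P)\Vol(Q)}{\Vol(A\times E)}\;s(u'-u),\qquad
   s(u):=\sin\frac{\pi u}4\,\sin\frac{3\pi u}4\,\sin\pi u. \]
By Proposition \ref{prop:sing}, the volume factor is the same for all such
pairs. The torus $\alpha^kP_m$ lies at level $t_m+k$ and is parallel to
$\Pi_{u_m+k}$. The integral we want is therefore a non-zero multiple of
\begin{equation}\label{eq:F}
F(u_5-u_i)-F(u_5-u_j)-F(u_6-u_i)+F(u_6-u_j),
\end{equation}
where
\[ F(u):=\sum_{k=0}^7B\left(k+\tfrac12\right)s(u+k). \]

For $u\in\frac12+\Z$, we have
$s(u)=\frac12\cos\frac{\pi u}2\,\sin\pi u$. Hence $s(u+2)=-s(u)$ and
$F(u+2)=-F(u)$. The values of $2\sqrt2\,s(k+\frac12)$ for $k=0,\dots,7$
are $1,1,-1,-1,1,1,-1,-1$. Since $B(t)-B(t+2)=\frac14$ for $0<t<6$, we get
\[ F\left(\tfrac12\right)=\frac1{2\sqrt2}\cdot4\cdot\frac14\neq0. \]
Thus \eqref{eq:F} is zero when $u_i=u_j$, and equals $\pm4F(\frac12)$ when
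$\{u_i,u_j\}=\{0,2\}$.
\end{proof}

\subsection{Formal and non-formal resolutions}\label{sub:proofs}

Each $P_j$ is the product of a 2-torus in $A$ and a circle in $E$. The map
$\eta$ acts on parallel 1-forms by $-1$ along the first factor, and by
$+1$ along the second. We can therefore mark each component in two ways.
\begin{itemize}
\item A 1-form along the circle makes $L_j$ untwisted. The component then
adds $(1,1)$ to $(b_2,b_3)$.
\item A 1-form along the 2-torus makes $L_j$ twisted. The component then
adds $(0,2)$ to $(b_2,b_3)$.
\end{itemize}
For $J\subset\{1,\dots,6\}$, let $M_J$ be a resolution in which $L_j$ is
untwisted exactly for $j\in J$. By Theorem \ref{thm:joyce} and Claims
\ref{cl:coh} and \ref{cl:pi}, the manifold $M_J$ is simply connected, has
a metric with holonomy $G_2$, and
\[ b_2(M_J)=|J|,\qquad b_3(M_J)=5+|J|+2(6-|J|)=17-|J|. \]

By Lemma \ref{lem:forms}, the forms $\tau_j=\tau_{L_j}$, $j\in J$, give a
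basis of $H^2(M_J)$. Their supports are disjoint. Suppose that $J$
contains $5$, $6$ and two distinct indices $i,j\leq4$. By Claim
\ref{cl:coh}, the forms $\tau_i^2-\tau_j^2$ and $\tau_5^2-\tau_6^2$ are
exact. The classes $[\tau_i^2]$ and $[\tau_5^2]$ are linearly independent,
as one sees by pairing them with $\pi^\sharp\Re\Omega$ and
$\pi^\sharp\Re\Omega'$. With $\gamma$ as in Proposition \ref{prop:link},
\begin{equation}\label{eq:lambda}
\ell(\tau_i^2-\tau_j^2,\ \tau_5^2-\tau_6^2)
=\frac{C^2}{32}\int_T\gamma\wedge(\delta_5-\delta_6)
=\pm\frac{C^2}{32}\int_{\tilde L_5-\tilde L_6}\gamma.
\end{equation}
The second equality holds because $\gamma$ is closed near
$\tilde L_5\cup\tilde L_6$. So \eqref{eq:lambda} vanishes if and only if
$u_i=u_j$.

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:main}]
Choose $J\supset\{1,3,5,6\}$ with $|J|=k$. Since $u_1\neq u_3$,
Proposition \ref{prop:four} (i) gives a non-trivial Massey product on
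$M_J$. The case $k=4$ and Theorem \ref{thm:CN} give the last assertion.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:pair}]
Let $M=M_{\{1,3,5,6\}}$ and $M'=M_{\{1,2,5,6\}}$. Since $u_1\neq u_3$ and
$u_1=u_2$, statements (ii) and (iii) follow from Proposition
\ref{prop:four}.

For both manifolds, $H^2(\,\cdot\,,\Q)$ has a basis $x_1,\dots,x_4$ with
$x_ix_j=0$ for $i\neq j$, with $x_1^2=x_2^2$ and $x_3^2=x_4^2$, and with
$x_1^2,x_3^2$ linearly independent. Both have $b_4=13$. Hence there are
isomorphisms of $H^2$ and of $H^4$ which respect the product
$H^2\otimes H^2\to H^4$. Extend them to $H^5$ and $H^3$ by Poincar\'e
duality. The product $H^2\otimes H^3\to H^5$ is determined by
$H^2\otimes H^2\to H^4$ through duality, and $H^1=H^6=0$. So we obtain an
isomorphism of algebras, which proves (i).
\end{proof}

\begin{remark}
The ten components of the orbifold in \cite{M1} also admit both markings,
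and the linking found there involves only four of them. Twist any subset
of the other six. Proposition \ref{prop:four} (i) still applies, and gives
non-formal examples with $5\leq b_2\leq11$. Together with Theorem
\ref{thm:main}, this realizes every value from 4 to 11.
\end{remark}

\section{A non-formal manifold with holonomy $Spin(7)$}\label{sec:spin}

\subsection{The orbifold}

Keep $E=\C/(1+i)\Z[i]$, and let
\[ T=\C/(\Z+2i\Z)\ \times\ E\ \times\ \C/\Z[i]\ \times\ \C/\Z[i], \]
with coordinates $(v,w,z_1,z_2)$. Give $T$ the $Spin(7)$-form
$\frac12\omega^2+\Im(dv\wedge dw\wedge dz_1\wedge dz_2)$, where $\omega$
is the standard K\"ahler form. It is preserved by the involutions
\begin{align*}
a&=(-v+\tfrac i2,\ w,\ z_1,\ -z_2),&
a'&=(-v-\tfrac i2,\ w,\ -z_1,\ z_2),\\
b&=(v,\ -w,\ z_1,\ -z_2+\tfrac12),&
b'&=(v,\ -w+i,\ -z_1+\tfrac12,\ z_2),\\
c&=(\bar v,\ \bar w+\tfrac i2,\ \bar z_2,\ \bar z_1).
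\end{align*}
The first four commute and generate a group $\Gamma_0\cong(\Z/2)^4$. We
have $cac=a'$ and $cbc=b'$, so $\Gamma=\Gamma_0\rtimes\langle c\rangle$
has order 32. Note that $\Im w$ is a well-defined function on $T$ with
values in $\R/\Z$.

\begin{proposition}\label{prop:sing8}
The action of $\Gamma$ is elementary. The orbifold $X=T/\Gamma$ is simply
connected, has $b_2(X)=1$, and has no cohomology in odd degrees. It has
nine components, and there is a marking for which all of them are
untwisted.
\end{proposition}

\begin{proof}
An element of $\Gamma_0$ which involves both $a$ and $a'$, or both $b$ and
$b'$, translates $v$ or $w$ by $i$. The elements $ab$ and $a'b'$ translate
$z_2$ and $z_1$ by $\frac12$. None of these has fixed points. Each of
$a,a',b,b'$ fixes 16 four-dimensional tori. Finally,
$\Fix(ab')=\Fix(a)\cap\Fix(b')$ and $\Fix(a'b)=\Fix(a')\cap\Fix(b)$ are
transverse intersections.

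The stabilizer in $\Gamma_0$ of a torus in $\Fix(a)$ is
$\langle a,b'\rangle$, and that of a torus in $\Fix(b)$ is
$\langle a',b\rangle$. So each of these two fixed sets splits into four
$\Gamma_0$-orbits. The map $c$ carries them to $\Fix(a')$ and $\Fix(b')$.
This gives eight components. Mark them by the restriction of $\omega$,
normalized to unit length. Their stabilizers are holomorphic, so they are
untwisted.

Now consider $hc$ with $h\in\Gamma_0$. If $h$ involves exactly one of
$a,a'$, then $hc$ shifts $\Im v$ by $\pm\frac12$. If $h$ involves exactly
one of $b,b'$, then $hc$ shifts $\Im w$ by $\frac12$. The four remaining
elements are the conjugates of $c$. Their fixed sets are disjoint, because
their pairwise products have no fixed points. We have
\[ \Fix(c)=\left\{\Im v\in\{0,1\},\ \ \Im w=\tfrac14,\ \
   z_2=\bar z_1\right\}. \]
This set misses the fixed tori of $\Gamma_0$, on which
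$\Im v\in\frac14+\frac12\Z$ or $\Im w\in\frac12\Z$. It consists of two
tori, exchanged by $aa'$, and gives the ninth component. Let $Q$ be one of
these tori. Its stabilizer is $\langle c,bb'\rangle$, which preserves the
forms $d\Re v$ and $d\Re w$. The self-dual part of $d\Re v\wedge d\Re w$
therefore gives an untwisted marking.

The linear parts of $\Gamma_0$ are all the even sign changes of the four
coordinates. They include $-1$, so $X$ has no odd cohomology. The
$\Gamma_0$-invariant 2-forms are spanned by the four area forms. Their
only $c$-invariant combination, up to scale, is the difference of the last
two. Hence $b_2(X)=1$.

The generators of $\Gamma$ have fixed points. Each vector in one of the
four factors of the lattice is reversed by the linear part of $a$, $a'$ or
$b$. The corresponding translation is then a product of two lifts with
fixed points. Thus $X$ is simply connected.
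\end{proof}

Let $M$ be the resolution given by this marking. By Theorem
\ref{thm:joyce} and Lemma \ref{lem:forms}, it is simply connected, admits
a torsion-free $Spin(7)$-structure, and has $b_2(M)=1+9=10$.

\subsection{The Massey product}

Let $L_1$, $L_2$, $L_3$ be the images of the fixed tori
\[ \{w=0,\ z_2=\tfrac14\},\qquad
   \{w=\tfrac{1+i}2,\ z_2=\tfrac14\},\qquad Q. \]
Write $\tau_j$ and $\delta_j$ for the corresponding forms of Lemma
\ref{lem:forms}. The 1-form $d\Re v$ near $Q$ extends to an invariant
closed 1-form $\theta$ near $\tilde L_3$. It is a pullback from
$\tilde L_3$, so it also defines a smooth form near $\pi^{-1}(L_3)$.

\begin{claim}\label{cl:link8}
There is an invariant 3-form $\gamma$ on $T$ with
$d\gamma=\delta_1-\delta_2$ and $\int_Q\theta\wedge\gamma\neq0$.
\end{claim}

\begin{proof}
Let $\rho$ be a 2-form on $E$ which is a sum of bumps of mass $1$ at $0$
and $i$, and of mass $-1$ at $\frac{1+i}2$ and $\frac{1+3i}2$. Choose it
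invariant under $w\mapsto-w$ and $w\mapsto w+i$. Write $\rho=d\lambda$,
with $\lambda$ invariant under the same maps. Let $\varepsilon$ be a
2-form in the variable $z_2$ which is a sum of bumps of mass 1 at
$\pm\frac14$, invariant under $z_2\mapsto-z_2$ and
$z_2\mapsto-z_2+\frac12$. Then
\[ \gamma=\lambda\wedge\varepsilon+c^*(\lambda\wedge\varepsilon) \]
is $\Gamma$-invariant, and $d\gamma$ is a Thom form of
$\tilde L_1-\tilde L_2$. Adding an invariant form supported near
$\tilde L_1\cup\tilde L_2$, we obtain $d\gamma=\delta_1-\delta_2$. This
does not change $\gamma$ on $Q$, where it equals
$2\lambda\wedge\varepsilon$.

The annulus $|\Im w|\leq\frac14$ in $E$ carries $\rho$-mass 2, and
$w\mapsto-w$ exchanges its two boundary circles. By Stokes' theorem, the
integral of $\lambda$ over the circle $\Im w=\frac14$ is $\pm1$. The
integral of $\varepsilon$ over the torus $z_2=\bar z_1$ is $\pm2$.
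Therefore $\int_Q\theta\wedge\gamma=\pm4$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:spin}]
We apply Lemma \ref{lem:massey} with
\[ \alpha_1=\tau_3,\qquad\alpha_2=\tau_1+\tau_2,\qquad
   \alpha_3=\tau_1-\tau_2,\qquad\chi=\tau_3\wedge\theta. \]
The support of $\tau_3$ misses those of $\tau_1$ and $\tau_2$, so
$\alpha_1\wedge\alpha_2=0$ and $\chi\wedge\alpha_3=0$. We have
$\alpha_2\wedge\alpha_3=d(C\pi^\sharp\gamma)$. The form
$\chi\wedge\alpha_1=C\pi^\sharp(\delta_3\wedge\theta)$ is exact, because
$H^5(X)=0$. Finally,
\[ \int_M\alpha_1\wedge C\pi^\sharp\gamma\wedge\chi
   =\pm\frac{C^2}{32}\int_{\tilde L_3}\theta\wedge\gamma. \]
The cycle $\tilde L_3$ is the $\Gamma$-orbit of $Q$, so this is non-zero
by Claim \ref{cl:link8}. Hence $M$ has a non-trivial Massey product.

It remains to identify the holonomy, which we do as in \cite{B}. A compact
simply connected manifold with a torsion-free $Spin(7)$-structure has
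holonomy $Spin(7)$, $SU(4)$, $Sp(2)$ or $SU(2)\times SU(2)$
\cite[\S10.6]{J2}. In the last three cases it is K\"ahler, and hence
formal \cite{DGMS}. So the holonomy of $M$ is $Spin(7)$.
\end{proof}

\end{document}
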